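# The derived series of the braid groups of the projective plane, via signed permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Gonçalves and Guaschi on the lower central and derived series of $B_n(\mathbb{R}P^2)$, including the explicit decompositions for $n=3,4$. For $n\ge3$, we show that each non-trivial term of the derived series of the signed permutation group pulls back to the corresponding term for the braid group. For $n\ge4$ this follows from one commutator identity, applied repeatedly.

## 1. Introduction

Write $B=B_n$ and $P=P_n$ for the braid and pure braid groups of $\mathbb{R}P^2$. The derived series of a group $G$ is $G=G^{(0)},G',G'',\dots$, and its lower central series is $\Gamma_k(G)$. We write $F_k$ for the free group of rank $k$, and $Q_m$, $\mathrm{Dih}_m$ for the generalised quaternion and dihedral groups of order $m$. Commutators are $[g,h]=ghg^{-1}h^{-1}$, and $g$ acts by $h\mapsto ghg^{-1}$.

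The following collects Theorems 1–3 of [GG11].

**Theorem A (Gonçalves–Guaschi).**

**(a)** $B_1'=1$. For $n=2$ we have $\Gamma_2(B)\cong\mathbb Z_4$, $\Gamma_3(B)\cong\mathbb Z_2$ and $\Gamma_4(B)=B''=1$.

**(b)** If $n\ge3$, then $\Gamma_k(B)=\Gamma_2(B)$ for all $k\ge2$. If $n\ge5$, then $B''=B'$.

**(c)** Let $n=3$ or $4$. There is an exact sequence $1\to K\to B'\to\mathrm{Alt}_n\to1$, with $K$ of index $2$ in $P$. The element $u=(\rho_3\sigma_2\sigma_1)^4$ has order $3$, and $B'=B''\rtimes\langle u\rangle$. Moreover $B/B''\cong\mathrm{Dih}_{12}$.

**(d)** Let $n=3$. Then $B''\cong F_3\rtimes Q_8$ and $B'\cong(F_3\rtimes Q_8)\rtimes\mathbb Z_3$, with the actions given in §4. Further,
$$B''/B'''\cong\mathbb Z_2^4,\qquad |B/B'''|=192,\qquad B'''\cong F_9\times\mathbb Z_2.$$
Hence $B'''/B^{(4)}\cong\mathbb Z^9\times\mathbb Z_2$, and $B^{(k)}\cong F_9^{(k-3)}$ for $k\ge4$.

**(e)** Let $n=4$. Then $B'''\le K\le B''$, and
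$$B''/K\cong K/B'''\cong\mathbb Z_2^2,\qquad B''/B'''\cong\mathbb Z_2^4,\qquad B'/B'''\cong(\mathbb Z_2^2\times\mathbb Z_2^2)\rtimes\mathbb Z_3.$$
Here $\mathbb Z_3$ cyclically permutes the three non-trivial elements of each factor $\mathbb Z_2^2$.

**(f)** Let $n=4$. Then $B'''\cong(F_5\rtimes F_3)\rtimes\mathbb Z_4$, with the actions given in §5, and $B'''/B^{(4)}\cong\mathbb Z_2^8\times\mathbb Z_4$. Further, $B^{(4)}\cong F_{129}\rtimes F_{17}$, with the action induced by that of $F_3$ on $F_5$. Hence $B^{(4+k)}\cong(F_{129}\rtimes F_{17})^{(k)}$ for $k\ge0$.

**(g)** For $n\ge3$, the group $B'$ has the presentation given in §6.

### Previous proofs

The proof in [GG11] treats the lower central series, and the derived series for $n\ge5$, $n=3$ and $n=4$, by four separate arguments. Most of the work is for $n=4$. It starts from a presentation of $B'$ with 25 generators and 64 relators, and computes $B'/B'''$ by partial abelianisation. It then identifies $B'''$ through two further Reidemeister–Schreier rewritings.

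Darné, Palmer and Soulié [DPS] give a short treatment of the lower central series by means of commuting representatives. That statement is a by-product here, and the simplification I claim concerns the derived series. I know of no proof of (d)–(f) other than the original one.

Among related results, Guaschi and Pereiro [GP] showed that $B_4$ is residually soluble, and Guaschi and Juan-Pineda [GJ] expressed $B_3$ as an amalgam of finite groups. Neither result is used below.

### What is new

Let $W=\{\pm1\}^n\rtimes S_n$ be the group of signed permutations. Let $\pi\colon B\to W$ record the permutation of a braid and the class of each string in $\pi_1(\mathbb{R}P^2)$.

**Theorem B.** *Let $n\ge3$. Then $B^{(k)}=\pi^{-1}(W^{(k)})$ for every $k$ such that $W^{(k)}\ne1$.*

This replaces all the work with the presentation of $B'$. It gives (b), (e) and most of (c) at once. It also supplies the index of $B_3''$ and of $B_4'''$, and a membership test for each, so their decompositions follow by comparing indices. We compute the actions on free groups of ranks $2$ and $3$, where the formulas are short, and then restrict them to $F_3$ and $F_5$.

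Several ingredients have precedents. The kernel of $\pi$ and its decomposition into free groups are studied in [GG17a, GG17b]. The torsion elements of §3 and the action of $Q_8$ on $F_2$ appear in [GG04]. Writing a power of a twist as a commutator, using an element that inverts it, is a familiar device for mapping class groups; see [Sz]. We prove everything we need from these sources.

### What we assume

We use two classical inputs, both also used in [GG11].

**Van Buskirk's presentation [VB].** The group $B_n$ has generators $\sigma_1,\dots,\sigma_{n-1},\rho_1,\dots,\rho_n$ and relations

- (R1) $\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|\ge2$, and $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$;
- (R2) $\sigma_i\rho_j=\rho_j\sigma_i$ for $j\ne i,i+1$;
- (R3) $\rho_i=\sigma_i\rho_{i+1}\sigma_i$;
- (R4) $\rho_{i+1}\rho_i=\rho_i\rho_{i+1}\sigma_i^2$;
- (R5) $\rho_1^2=\sigma_1\cdots\sigma_{n-1}\sigma_{n-1}\cdots\sigma_1$.

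Also $B_1\cong\mathbb Z_2$, $B_2\cong Q_{16}$ and $P_2=\langle\rho_1,\rho_2\rangle\cong Q_8$. This gives (a).

**The Fadell–Neuwirth sequence [FN, VB].** For $n\ge3$, forgetting the last string is a surjection $P_n\to P_{n-1}$. It sends a pure braid written without $\sigma_{n-1}$ and $\rho_n$ to the same word. Its kernel is the free group of rank $n-1$
$$U_n=\langle A_1,\dots,A_{n-1},\rho_n\mid A_1\cdots A_{n-1}=\rho_n^{-2}\rangle,$$
where $A_i=\sigma_{n-1}\cdots\sigma_{i+1}\sigma_i^2\sigma_{i+1}^{-1}\cdots\sigma_{n-1}^{-1}$.

We also use two textbook facts. A subgroup of index $m$ in $F_k$ is free of rank $1+m(k-1)$. For a semidirect product, with $(X^{\rm ab})_Y$ denoting coinvariants,
$$(X\rtimes Y)^{\rm ab}=(X^{\rm ab})_Y\times Y^{\rm ab},\qquad (X\rtimes Y)'=\ker\bigl(X\to(X^{\rm ab})_Y\bigr)\rtimes Y'.\tag{1}$$

## 2. Reduction to signed permutations

Let $n\ge3$. Write $\varepsilon_j\in W$ for the $j$th sign change, and $D$ for the group of even sign changes. Thus $W/D\cong\mathbb Z_2\times S_n$. Let $V=\mathrm{Alt}_4'$ be the Klein four-group.

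**Lemma 1.** *We have $W'=D\rtimes\mathrm{Alt}_n$ and $W''=D\rtimes\mathrm{Alt}_n'$. If $n=4$, then $W'''=\{\pm I\}$, where $-I=\varepsilon_1\varepsilon_2\varepsilon_3\varepsilon_4$.*

*Proof.* Each $\varepsilon_i\varepsilon_j$ is the commutator of a $3$-cycle with an element of $D$. So $[\mathrm{Alt}_n,D]=D$, which gives $W'$ and $W''$. For $n=4$, the $V$-orbit of $\varepsilon_i\varepsilon_j$ is $\{\pm\varepsilon_i\varepsilon_j\}$. Since $D$ and $V$ are abelian, $W'''=[V,D]=\{\pm I\}$. ∎

So Theorem B concerns $k\le2$ if $n=3$, $k\le3$ if $n=4$, and all $k$ if $n\ge5$.

The assignment $\sigma_i\mapsto(i\ \,i+1)$, $\rho_j\mapsto\varepsilon_j$ respects (R1)–(R5), and defines the surjection $\pi$.

**Lemma 2.** *The kernel of $\pi$ is the normal closure of $c=\sigma_1^2$.*

*Proof.* Impose $c=1$. The $\sigma_i$ are conjugate, so they now generate a quotient of $S_n$. By (R2) and (R3), they permute the $\rho_j$ in the natural way. By (R4), (R5) and their conjugates, the $\rho_j$ commute and have square $1$. So the quotient has order at most $2^nn!=|W|$. ∎

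Since $\pi(B^{(k)})=W^{(k)}$, it follows that
$$B^{(k)}=\pi^{-1}(W^{(k)})\iff c\in B^{(k)}.\tag{2}$$

Put $x_i=\rho_{i+1}\rho_i$. By (R3), $\rho_i\rho_{i+1}=\sigma_ix_i\sigma_i^{-1}$, so (R4) reads $x_i=\sigma_ix_i\sigma_i$. Therefore
$$x_i\sigma_ix_i^{-1}=\sigma_i^{-1},\qquad[\rho_i,\rho_{i+1}]=[\sigma_i,x_i]=\sigma_i^2.\tag{3}$$

**Proof of Theorem B for $n\ge4$.** As $x_1$ commutes with $\sigma_3$, (3) gives
$$\boxed{\,c=[\sigma_1\sigma_3^{-1},\ \rho_2\rho_1].\,}$$
The two entries map to $(1\,2)(3\,4)$ and $\varepsilon_1\varepsilon_2$. By Lemma 1, these lie in $W^{(k)}$ for $k\le2$ if $n=4$, and for all $k$ if $n\ge5$. For such a $k$, suppose that $c\in B^{(k)}$. By (2) both entries lie in $B^{(k)}$, so $c\in B^{(k+1)}$. Induction from $k=0$ completes the proof. ∎

**Proof of Theorem B for $n=3$.** By (3), $c\in B'$. So (2) gives $\rho_2\rho_1,\rho_3\rho_1\in B'$.

Now work modulo $B''$. The element $c$ commutes with $B'$, $\sigma_1$ and $\rho_3$, which together generate $B$. Hence $c$ is central, and so equals its conjugate $\sigma_2^2$. By (3), $[\rho_1,\rho_2]=[\rho_2,\rho_3]=c$. Conjugation by $\sigma_2^{-1}$ fixes $\rho_1$ and sends $\rho_2$ to $\rho_3c$, so $[\rho_1,\rho_3]=c$ too. These commutators are central, so
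$$1=[\rho_2\rho_1,\rho_3\rho_1]=[\rho_2,\rho_3][\rho_2,\rho_1][\rho_1,\rho_3]=c.$$
Thus $c\in B''$, and (2) applies. ∎

### Consequences

Put $K=\pi^{-1}(D)$. It has index $2$ in $P$, and $B/K\cong\mathbb Z_2\times S_n$. Theorem B gives $K\le B''$ and $B'/K\cong\mathrm{Alt}_n$.

*Part (b).* We have $K\le B''\le\Gamma_3(B)$. In $B/K$, both $\Gamma_2$ and $\Gamma_3$ equal $\mathrm{Alt}_n$. So $\Gamma_3(B)=\Gamma_2(B)$, and the series is constant from there. For $n\ge5$, the group $\mathrm{Alt}_n$ is perfect, so $B''=B'$.

*Part (c), except for the splitting.* For $n=3,4$ we get $B/B''\cong\mathbb Z_2\times S_3\cong\mathrm{Dih}_{12}$.

*Part (e).* For $n=4$, put $\bar D=D/\{\pm I\}\cong\mathbb Z_2^2$. Then
$$B''/K\cong V,\quad K/B'''\cong\bar D,\quad B''/B'''\cong\bar D\times V,\quad B'/B'''\cong(\bar D\times V)\rtimes\langle(1\,2\,3)\rangle.$$
The $3$-cycle cyclically permutes the classes of $\varepsilon_1\varepsilon_2,\varepsilon_2\varepsilon_3,\varepsilon_3\varepsilon_1$, and also the three double transpositions.

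## 3. An element that inverts every generator

Put $a_m=\rho_m\sigma_{m-1}\cdots\sigma_1$ for $m\le n$, and $t=\rho_n\cdots\rho_1$. By (R1)–(R3),
$$a_{m-1}=\sigma_{m-1}a_m,\qquad a_m\sigma_{i+1}a_m^{-1}=\sigma_i\quad(1\le i\le m-2).\tag{4}$$

**Lemma 3** (cf. [GG04]). *Let $n\ge2$.*

1. *$a_m^m=\rho_m\cdots\rho_1$.*
2. *Conjugation by $t$ inverts every $\sigma_i$ and every $\rho_j$.*
3. *The element $\zeta=t^2=(\rho_n^{-1}t)^2$ is central of order $2$.*

*Proof.* (1) By (4),
$$a_{m-1}^{m-1}=(\sigma_{m-1}a_m)^{m-1}=\sigma_{m-1}\cdots\sigma_1\,a_m^{m-1}=\rho_m^{-1}a_m^m.$$
Now use induction on $m$.

(2) The factor $\rho_{i+1}\rho_i$ of $t$ inverts $\sigma_i$ by (3), and the other factors commute with $\sigma_i$. Next, $t=a_n^n$ commutes with $a_n$, and $\rho_1=\sigma_1\cdots\sigma_{n-1}a_n$. So by (R5),
$$t\rho_1t^{-1}=\sigma_1^{-1}\cdots\sigma_{n-1}^{-1}a_n=\rho_1^{-2}\rho_1=\rho_1^{-1}.$$
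The other $\rho_j$ follow by (R3).

(3) By the previous item, $t^2$ is central and equals $(\rho_n^{-1}t)^2$. For $n=2$, $t$ is a non-central element of $Q_8$, so it has order $4$. For $n\ge3$, its image in $P_{n-1}$ has order $4$ by induction. Hence $t^2\ne1$, while $t^4$ lies in the centre of $U_n$, which is trivial. ∎

*The splitting in (c).* Let $n=3$ or $4$. Then $a_3^3$ is $t$ or $\rho_4^{-1}t$ respectively, so $u=a_3^4$ satisfies $u^3=1$. Its permutation is a $3$-cycle, so its image in $B/B''\cong\mathbb Z_2\times S_3$ generates $B'/B''$. Therefore $B'=B''\rtimes\langle u\rangle$.

For the next two sections, put
$$r=\rho_n,\qquad s=\sigma_{n-1}^2\rho_n,\qquad E_n=U_n\cap\ker\pi.$$
The group $E_n$ is normal in $P_n$ and has index $2$ in $U_n$. It contains the $A_i$, but not $r$ or $s$.

By (3), $\rho_{n-1}=r^{-1}x_{n-1}$ sends $r$ to $s$, and sends $\sigma_{n-1}^2$ to $r^{-1}\sigma_{n-1}^{-2}r=s^{-1}r$. Thus
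$$\rho_{n-1}\colon\quad r\mapsto s\mapsto s^{-1}rs.\tag{5}$$

## 4. Three strings: proof of (d)

Here $B''=K$. The group $U_3$ is free on $r,s$, and $E_3$ has the Schreier basis
$$z_1=\rho_3^2=r^2,\qquad z_2=\sigma_2^2=sr^{-1},\qquad z_3=\rho_3\sigma_2^2\rho_3^{-1}=rsr^{-2}.$$

**The decomposition.** By (5), $a_3=\sigma_2^{-1}\rho_2\sigma_1$ sends $\rho_3$ to $\sigma_2^{-1}s\sigma_2=\rho_2$. It sends $\sigma_2$ to $\sigma_1$, and hence $\rho_2$ to $\rho_1$ by (R3). Since $u=a_3t$ has order $3$, we obtain
$$u\colon\quad\rho_3\mapsto\rho_2^{-1}\mapsto\rho_1\mapsto\rho_3.$$

Put $x=\rho_2\rho_1=r^{-1}t$ and $y=\rho_3^{-1}\rho_2^{-1}$. Then $u$ sends $y\mapsto x\mapsto(yx)^{-1}$. As $x^2=\zeta$ is central of order $2$, it follows that $x^2=y^2=(yx)^2=\zeta$. So $Q=\langle x,y\rangle\cong Q_8$, and
$$uxu^{-1}=xy,\qquad uyu^{-1}=x.$$

The group $E_3$ is torsion-free and has index $16$ in $P_3$. Hence $E_3\rtimes Q$ has index $2$ in $P_3$. It lies in $K$, so
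$$B''=E_3\rtimes Q\cong F_3\rtimes Q_8.$$

**The actions.** We have
$$x\colon(r,s)\mapsto(r^{-1},s^{-1}),\qquad y\colon(r,s)\mapsto(s,r),\qquad u\colon(r,s)\mapsto(ry,\ r^{-1}y^{-1}).$$
The first formula follows from $x=r^{-1}t$ and Lemma 3. For the second, $y=\zeta\rho_2\rho_3$ sends $r$ to $s$ by (5), and $y^2$ is central. For the third, $u$ sends $r$ to $\rho_2^{-1}=ry$, and hence sends $s=yry^{-1}$ to $x(ry)x^{-1}=r^{-1}y^{-1}$.

Substitution gives the following table.

| | $z_1$ | $z_2$ | $z_3$ |
|---|---|---|---|
| $x$ | $r^{-2}=z_1^{-1}$ | $s^{-1}r=z_1^{-1}z_3^{-1}z_1$ | $r^{-1}s^{-1}r^2=z_1^{-1}z_2^{-1}z_1$ |
| $y$ | $s^2=z_2z_3z_1$ | $rs^{-1}=z_2^{-1}$ | $srs^{-2}=z_2z_3^{-1}z_2^{-1}$ |
| $u$ | $\zeta rs=\zeta z_3z_1$ | $\zeta r^{-2}=\zeta z_1^{-1}$ | $\zeta rs^{-2}r^{-1}=\zeta z_2^{-1}z_1^{-1}z_3^{-1}$ |

These are the generators and actions of [GG11]. There $y$ is written $\rho_2\sigma_1^2\rho_3^{-1}$, which is the same element because $\sigma_1^{-2}=uz_2u^{-1}=\zeta\rho_3^{-2}$.

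**The next term.** By the first two rows, $(E_3^{\rm ab})_Q$ is defined by $2z_1=2z_2=z_2+z_3=0$, so it is $\mathbb Z_2^2$. Also $Q^{\rm ab}\cong\mathbb Z_2^2$ and $Q'=\langle\zeta\rangle$. Now (1) gives
$$B''/B'''\cong\mathbb Z_2^4,\qquad B'''\cong F_9\times\langle\zeta\rangle,$$
since $\zeta$ is central and a subgroup of index $4$ in $F_3$ has rank $9$. Finally $|B/B'''|=12\cdot16=192$. ∎

## 5. Four strings: proof of (f)

Here $B'''=\pi^{-1}(\{\pm I\})$, which has index $8$ in $P_4$. Put $e=rA_1r^{-1}$ and $f=rA_2r^{-1}$. Then
$$U_4=\langle e,f,r,s\mid efrs=1\rangle,$$
so both $\{e,f,r\}$ and $\{e,f,s\}$ are bases. The subgroup $E_4\cong F_5$ has the Schreier basis
$$e,\quad f,\quad r^2,\quad r^{-1}er=A_1,\quad r^{-1}fr=A_2,\tag{6}$$
and another obtained by using $s$ in place of $r$.

**The decomposition.** Now read $z_1=\rho_3^2$, $z_2=\sigma_2^2$ and $z_3=\rho_3\sigma_2^2\rho_3^{-1}$ in $B_4$. They project to a basis of $E_3$, so they generate a free group $L$ that maps isomorphically onto $E_3$. Thus $H=E_4\rtimes L$ is a torsion-free subgroup of $\ker\pi$, of index $2\cdot16=32$ in $P_4$.

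By Lemma 3,
$$t\colon\quad z_1\mapsto z_1^{-1},\qquad z_2\mapsto z_2^{-1},\qquad z_3\mapsto z_1^{-1}z_3^{-1}z_1.\tag{7}$$
So $t$ normalises $H$. As $t$ has order $4$, the group $H\rtimes\langle t\rangle$ has index $8$ in $P_4$. It lies in $B'''$ because $\pi(t)=-I$. Therefore
$$B'''=(E_4\rtimes L)\rtimes\langle t\rangle\cong(F_5\rtimes F_3)\rtimes\mathbb Z_4.$$
These are the subgroups and bases used in [GG11].

**The actions.** The actions on $E_4$ are the restrictions of the following automorphisms of $U_4$, each specified on a basis:
$$\begin{aligned}
z_1&\ \text{ fixes $e$ and $f$, and conjugates $r$ by } ef;\\
z_2&\ \text{ fixes $e$ and $r$, and conjugates $f$ by } r^2e;\\
z_3&\ \text{ fixes $e$ and $s$, and conjugates $f$ by } s^2e;\\
t&\ \text{ inverts $e$, $ef$ and $r$.}
\end{aligned}\tag{8}$$

*First line.* By (R4) and (R3), $r^{-1}\rho_3r=\rho_3\sigma_3^{-2}=\sigma_3r\sigma_3^{-1}$. By (R2), this commutes with $A_1,A_2\in\sigma_3\langle\sigma_1,\sigma_2\rangle\sigma_3^{-1}$. So $\rho_3$ fixes $e$ and $f$. By (5), $\rho_3^2$ conjugates $r$ by $(rs)^{-1}=ef$.

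*Second line.* Put $d=A_2A_3=\sigma_3\sigma_2^2\sigma_3$, so that $e^{-1}=frs=rdr$. The full twist $dz_2=(\sigma_3\sigma_2)^3$ is central in $\langle\sigma_2,\sigma_3\rangle$. So $z_2$ fixes $d$ and conjugates $A_2$ by $d^{-1}$. It also fixes $r$. Hence it fixes $e$ and conjugates $f$ by $rd^{-1}r^{-1}=r^2e$.

*Third line.* Conjugate the second line by $\rho_3$, which fixes $e,f$ and sends $r$ to $s$.

*Fourth line.* The elements $r$, $e^{-1}=r\sigma_3\sigma_2^2\sigma_3r$ and $(ef)^{-1}=r\sigma_3^2r$ are palindromes in the generators, so $t$ inverts them.

**The next term.** Every element of $P_4$ sends $r$ into $rE_4=sE_4$. So its action on $E_4^{\rm ab}$ commutes with the common action of $r$ and $s$. By (6), its action is therefore determined by the images of $e$, $f$ and either $r^2$ or $s^2$.

The conjugating elements in (8) lie in $E_4$. Hence $L$ acts trivially on $E_4^{\rm ab}$, and $t$ acts on it as $-1$. Together with (7), this shows that $H^{\rm ab}=\mathbb Z^5\times\mathbb Z^3$, with $t$ acting as $-1$. By (1),
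$$B'''/B^{(4)}\cong\mathbb Z_2^8\times\mathbb Z_4,\qquad B^{(4)}=\ker(E_4\to\mathbb Z_2^5)\rtimes\ker(L\to\mathbb Z_2^3).$$
The two kernels are free, of ranks $1+32\cdot4=129$ and $1+8\cdot2=17$. ∎

## 6. The presentation: proof of (g)

This is the Reidemeister–Schreier presentation of [GG11], written compactly. Nothing above depends on it.

The abelianisation $B\to\mathbb Z_2^2$ is given by $\bar\sigma_i=10$ and $\bar\rho_j=01$. Introduce a symbol $g[v]$ for each Van Buskirk generator $g$ and each $v\in\mathbb Z_2^2$. For a positive word $w=g_1\cdots g_k$, put
$$w[v]=g_1[v]\;g_2[v+\bar g_1]\cdots g_k[v+\bar g_1+\dots+\bar g_{k-1}].$$
Then $B'$ is generated by the $g[v]$, subject to
$$\sigma_1[00]=\rho_1[10]=\sigma_1[11]=1,$$
together with $w_1[v]=w_2[v]$ for every $v$ and every relation $w_1=w_2$ in (R1)–(R5).

Indeed, $B'$ is the fundamental group of the four-sheeted cover of the presentation complex of $B$ with vertex set $\mathbb Z_2^2$. Its edges are the $g[v]$, running from $v$ to $v+\bar g$. Its $2$-cells give the relations $w_1[v]=w_2[v]$, and the three displayed edges form a maximal tree.

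For $v=00,10,11,01$, the generators $\sigma_i[v]$ are the $\alpha_i,\beta_i,\gamma_i,\tau_i$ of [GG11], and the $\rho_j[v]$ are its $\eta_j,\kappa_j,\theta_j,\lambda_j$. This completes the proof of Theorem A. ∎
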